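\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\qb}{\mathsf q}
\newcommand{\hk}{\mathfrak h}
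\newcommand{\aideal}{\mathfrak a}
\newcommand{\Lf}{\mathcal L}

\title[Hankel minors and Grassmannian filtrations]
{Hankel minors and the low-degree filtrations of Grassmannian cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give one short proof of the Hilbert-series formulas for the subalgebras
generated in bounded degree in the cohomology of ordinary and Lagrangian
Grassmannians. The formulas were conjectured by Reiner--Tudose and by the
Polymath Jr.\ Grassmannian group, and were first proved by Xiong.

Each minor of the Hankel matrix of power sums gives a derivation of the
cohomology ring that kills the earlier generators. A sum of squares bounds
the ideal of these minors from below, and Poincar\'e duality converts this
into the inequality needed for Xiong's final counting step. The argument
uses linear algebra and textbook facts about Schur functions and Schur
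$Q$-functions. It needs no auxiliary parameter rings, resultants, colon
ideals or homological algebra.
\end{abstract}
\maketitle

\section{Introduction}\label{intro:section}

Let $\Gr(k,k+\ell)$ be the Grassmannian of $k$-planes in $\C^{k+\ell}$, and
let $\LG(n,\C^{2n})$ be the Grassmannian of Lagrangian subspaces of a
symplectic space. Their rational cohomology lies in even degrees, and a
class of degree $2t$ is said to have \emph{weight} $t$. The classes of
weight at most $m$ generate a subalgebra. As $m$ grows, these subalgebras
filter the ring, and the problem is to find their Hilbert series.

Reiner and Tudose proposed a formula for the ordinary
Grassmannian~\cite[Conjecture~1]{RT}. The 2020 Polymath Jr.\ group proposed
its Lagrangian counterpart~\cite[Conjecture~1.4]{Polymath}. Xiong recently
proved both~\cite[Theorems~1.1 and~1.3]{Xiong}. Most of that proof is spent
on two families of nonreduced parameter rings, one for each Grassmannian,
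and on the images of the cohomology rings inside them. We replace this part
by four elementary lemmas that serve both cases.

\subsection{Conventions and the ordinary filtration}
All algebras are commutative and defined over $\Q$. For a graded vector
space $V$, put $\Hilb(V;q)=\sum_t\dim(V_t)q^t$. Inequalities between Laurent
polynomials in $q$ are coefficientwise unless $q$ has been given a real
value. A partition $\lambda$ has $\len(\lambda)$ nonzero parts, and $(b^a)$
is the rectangle with $a$ rows of length $b$. For integers $a$ and $j\ge0$,
put
\[
 \gb aj=\prod_{i=1}^j\frac{1-q^{a-i+1}}{1-q^i},\qquad \gb a{-1}=0.
\]
Thus $\gb a0=1$ for every $a$, including $a=-1$, and $\gb aj=0$ for
$0\le a<j$. For $0\le j\le a$ this polynomial counts by size the partitions
inside $((a-j)^j)$. We use the two identities
\begin{equation}\label{intro:pascal}
 \gb aj=\gb{a-1}{j-1}+q^j\gb{a-1}j,\qquad
 (1-q^{j+1})\gb a{j+1}=(1-q^{a-j})\gb aj\qquad(j\ge0).
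\end{equation}

Let $\Lambda$ be the ring of symmetric functions over $\Q$, with the usual
elements $e_i,h_i,p_i,s_\lambda$ of~\cite[Chapter~I]{Macdonald}. For
$1\le k\le\ell$, the cohomology ring of $\Gr(k,k+\ell)$ is
\begin{equation}\label{intro:ring}
 R^{k,\ell}=\Lambda/(e_i:i>k;\ h_j:j>\ell)
 =\Q[e_1,\ldots,e_k]/(h_{\ell+1},\ldots,h_{\ell+k});
\end{equation}
see~\cite[Section~9.4]{Fulton}. Write $A_m$ for its subalgebra generated by
the classes of weight at most $m$. Then $A_0=\Q$, and $A_m=R^{k,\ell}$ for
$m\ge k$.

\begin{theorem}[The Reiner--Tudose formula \cite{RT,Xiong}]\label{thm:ordinary}
For $1\le m\le k\le\ell$,
\[
 \Hilb(A_m/A_{m-1};q)
 =q^m\gb\ell m\sum_{j=0}^{k-m}q^{j(\ell-m+1)}\gb{m+j-1}{j}.
\]
For $m>k$ the quotient is zero and the sum is empty.
\end{theorem}

\subsection{The Lagrangian filtration}
For $n\ge1$, let $R_n$ be generated by classes $e_1,\ldots,e_n$ of weights
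$1,\ldots,n$, subject to
\begin{equation}\label{intro:lg-ring}
 E(z)E(-z)=1,\qquad E(z)=1+e_1z+\cdots+e_nz^n.
\end{equation}
This is the cohomology ring of $\LG(n,\C^{2n})$
\cite[Theorem~1 with $q=0$]{KT}. Write $\Lf_m$ for the subalgebra generated
by $e_1,\ldots,e_m$, that is, by the classes of weight at most $m$.

\begin{theorem}[The Polymath formula \cite{Polymath,Xiong}]\label{thm:lagrangian}
For $n\ge1$ and $0\le m\le n$,
\[
 \Hilb(\Lf_m;q)=1+\sum_{\substack{1\le i\le m\\ i\text{ odd}}}
 q^i\sum_{j=0}^{n-i}q^{\binom{j+1}2}\gb{i+j}{i}.
\]
\end{theorem}

\subsection{The Hankel ideals and the proofs}
Both rings are generated by power sums $x_1,x_2,\ldots$, and both carry
derivations $D_j$ that send $x_i$ to a nonzero multiple of $x_{i+j-1}$. Up
to row scaling, the matrix $(D_jx_i)$ is therefore the Hankel matrix
$(x_{i+j-1})$. By cofactor expansion, every element $g$ of its ideal of $s$
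by $s$ minors is the value on $x_s$ of a derivation that kills
$x_1,\ldots,x_{s-1}$. Such a derivation detects classes that are not
polynomials in $x_1,\ldots,x_{s-1}$.

We then have to show that this ideal stays large in cohomology. The
Schubert classes listed in Table~\ref{intro:table} lie in the corresponding
Hankel ideal of a second system of generators $u_i$. The linear part of
$u_i$ is a positive multiple of $x_i$. As a result, no nonzero combination
of these classes is orthogonal to the first ideal, and counting them gives
the bound.

\begin{table}[ht]
\centering\small
\caption{The data in the two cases}\label{intro:table}
\begin{tabular}{@{}lll@{}}
\toprule
 & Ordinary & Lagrangian\\
\midrule
Generators $x_i$ & $p_i$ & $p_{2i-1}$\\
Generators $u_i$ & $h_i$ & coefficients of $\tanh\sum_{a\text{ odd}}p_az^a/a$\\
Classes counted at step $s$ & $s_\lambda$ with $\lambda\supseteq(s^s)$
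 & $Q_\lambda$ with $\len(\lambda)\ge2s-1$\\
Identity used & Jacobi--Trudi determinant & Schur's Pfaffian\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Contributions and earlier work}
The two theorems are Xiong's, and so is the outer frame of our proof. In
\cite[Theorem~2.3]{Xiong} one differentiates with respect to the newest
generator, obtains an inequality at each step, and uses the Hilbert series
of the whole ring to force equality. Xiong traces the last idea to the
Polymath group's longer report. Our two Gaussian summations are those of
\cite[Lemmas~6.2 and~11.2]{Xiong}. Positivity of a scalar product and
Laplace expansion of the Jacobi--Trudi determinant also appear
in~\cite[Sections~2.1 and~5.2]{Xiong}, where they bound a different quotient
from above. We reprove what we take from these arguments, and no result
of~\cite{Xiong} is assumed in our proofs.

The $D_j$ are the classical Witt-algebra operators on symmetric functions;
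see, for instance,~\cite[Section~2]{GL}. Lim and Moreira~\cite{LM} show that
such operators descend to the cohomology of framed quiver moduli spaces,
which include the ordinary Grassmannians. Lemma~\ref{common:rows} is due to
Gruson and Peskine~\cite[Lemme~2.3]{GP}; see
also~\cite[Corollary~2.2]{Conca}. We include short proofs of the cases of
these facts that we need.

Our contribution is the use of these derivations and of the Hankel ideals
of power sums to obtain the inequality. In~\cite[Sections~4--5
and~9--10]{Xiong} it comes from supersymmetric cancellation, transition
determinants between regular sequences, colon ideals of complete
intersections, and an induction on parameter rings. None of these is needed
here. We do not address the structure of those rings, or the
counterexamples to the Polymath basis conjectures given in~\cite{Xiong}.

\subsection{Organization}
Section~\ref{common:section} contains the four lemmas and a criterion that
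covers both rings. Sections~\ref{ord:section} and~\ref{lg:section} check its
hypotheses and prove Theorems~\ref{thm:ordinary} and~\ref{thm:lagrangian}.
Section~\ref{conseq:section} records what the equality case gives.

\section{Hankel ideals and a common filtration criterion}\label{common:section}

Fix $\nu\in\{1,2\}$ and put
\[
 w_i=1+\nu(i-1),\qquad S=\Q[x_1,x_2,\ldots],\qquad \deg x_i=w_i.
\]
The ordinary case has $\nu=1$ and the Lagrangian case has $\nu=2$. For a
sequence $u=(u_1,u_2,\ldots)$ in $S$ and $s\ge1$, let $\hk_s(u)$ be the
ideal generated by the $s$ by $s$ minors of the Hankel matrix
$(u_{i+j-1})_{i,j\ge1}$. Laplace expansion gives
$\hk_{s+1}(u)\subseteq\hk_s(u)$.

\subsection{Derivations}
For $j\ge1$, let $D_j$ be the derivation of $S$ with
\[
 D_jx_i=w_i\,x_{i+j-1}\qquad(i\ge1).
\]
For $c\in\Q$, put
\[
 \Phi_c(z)=\exp\Bigl(c\sum_{i\ge1}\frac{x_iz^{w_i}}{w_i}\Bigr).
\]

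\begin{lemma}[Stable ideals]\label{common:stable}
Write $\Phi_c(z)=\sum_a\phi_az^a$. For every $n\ge0$, each $D_j$ preserves
the ideal $(\phi_a:a>n)$.
\end{lemma}
\begin{proof}
Put $\tau=w_j-1$, so that $w_{i+j-1}=w_i+\tau$. Then
\[
 z^\tau D_j\Phi_c=c\,\Phi_c\sum_{i\ge j}x_iz^{w_i}
 =z\frac{d\Phi_c}{dz}-c\,\Phi_c\sum_{i<j}x_iz^{w_i}.
\]
The coefficient of $z^{a+\tau}$ gives
$D_j\phi_a=(a+\tau)\phi_{a+\tau}-c\sum_{i<j}x_i\phi_{a+\tau-w_i}$.
Since $w_i\le\tau$ for $i<j$, every $\phi$ on the right has index at
least $a$.
\end{proof}

\begin{lemma}[Gruson--Peskine]\label{common:rows}
The ideal $\hk_s(x)$ is generated by the $s$ by $s$ minors of the first $s$
rows of $(x_{i+j-1})$.
\end{lemma}
\begin{proof}
For integers $0\le\alpha_1<\cdots<\alpha_s$, put
$\Delta_\alpha=\det(y_i^{\alpha_j})\in\Q[y_1,\ldots,y_s]$. Let $\mathcal E$
be the linear map sending $y_1^{n_1}\cdots y_s^{n_s}$ to
$x_{n_1+1}\cdots x_{n_s+1}$. Expanding both determinants gives
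\[
 \mathcal E(\Delta_\alpha\Delta_\beta)=s!\,\det(x_{\alpha_i+\beta_j+1}).
\]
Let $\delta=(0,1,\ldots,s-1)$. The quotient
$\Delta_\alpha\Delta_\beta/\Delta_\delta$ is an alternating polynomial, so
it is a linear combination of the $\Delta_\gamma$. Hence
$\mathcal E(\Delta_\alpha\Delta_\beta)$ is a linear combination of the
$\mathcal E(\Delta_\delta\Delta_\gamma)$, which are multiples of minors of
the first $s$ rows.
\end{proof}

\begin{lemma}[Derivations from minors]\label{common:cramer}
For every $g\in\hk_s(x)$, some finite $S$-linear combination $D$ of the
$D_j$ satisfies
\[
 Dx_1=\cdots=Dx_{s-1}=0,\qquad Dx_s=g.
\]
\end{lemma}
\begin{proof}
The elements $g$ with this property form an ideal. By
Lemma~\ref{common:rows}, we may therefore take
$g=\det(x_{i+j_b-1})_{1\le i,b\le s}$. Let $g_1,\ldots,g_s$ be the cofactors
of the last row, and put $D=w_s^{-1}\sum_bg_bD_{j_b}$. Then
$Dx_i=(w_i/w_s)\sum_bg_bx_{i+j_b-1}$. For $i=s$ the sum is $g$. For $i<s$
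it is a determinant with two equal rows.
\end{proof}

\begin{example}
For $\nu=1$ and $s=2$, the derivation $D=\frac12(x_1D_2-x_2D_1)$ kills $x_1$
and sends $x_2$ to $x_1x_3-x_2^2$. With $x_i=p_i$, this minor equals
$-3s_{(2,2)}\ne0$ in $R^{2,2}$. So $D$ shows that $p_2\notin A_1$.
\end{example}

\subsection{A positive pairing}
Fix a positive definite symmetric bilinear form $\langle\ ,\ \rangle$ on $S$
for which distinct monomials in the $x_i$ are orthogonal. Call a sequence
$u$ a \emph{positive system of generators} if each $u_i$ is homogeneous of
weight $w_i$ and
\[
 u_i=c_ix_i+(\text{monomials with at least two factors}),\qquad c_i>0.
\]
The omitted monomials involve only $x_1,\ldots,x_{i-1}$. Thus
$x_i\mapsto u_i$ is a graded automorphism of $S$, and it carries $\hk_s(x)$
onto $\hk_s(u)$.

\begin{lemma}[Positivity]\label{common:positive}
Let $u$ be a positive system of generators, and let $I$ be a homogeneous
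ideal of $S$. If a graded subspace $U\subseteq\hk_s(u)$ is orthogonal to
$I$, then
\[
 \Hilb\bigl((\hk_s(x)+I)/I;q\bigr)\ge\Hilb(U;q).
\]
\end{lemma}
\begin{proof}
Take a nonzero homogeneous $f\in U$, and write $f=F(u_1,u_2,\ldots)$ with
$F\in\hk_s(x)$ of the same weight. Let $g=\sum_\alpha a_\alpha x^\alpha$ be
the sum of the terms of $F$ with the fewest factors. All terms of an $s$ by
$s$ minor have exactly $s$ factors, so $g\in\hk_s(x)$. Moreover,
\[
 f=\sum_\alpha a_\alpha c^\alpha x^\alpha
   +(\text{monomials with more factors}),
 \qquad c^\alpha=\prod_ic_i^{\alpha_i}.
\]
Consequently
\[
 \langle f,g\rangle=\sum_\alpha a_\alpha^2\,c^\alpha
 \langle x^\alpha,x^\alpha\rangle>0.
\]
Since $f$ is orthogonal to $I$, the map $f\mapsto\langle f,\cdot\,\rangle$
embeds each component of $U$ in the dual of the same component of
$(\hk_s(x)+I)/I$.
\end{proof}

\subsection{The filtration criterion}
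Let $I\subsetneq S$ be a homogeneous ideal with $R=S/I$ finite dimensional.
Write $B_s$ for the image of $\Q[x_1,\ldots,x_s]$ in $R$, with $B_0=\Q$. We
say that $R$ has \emph{Poincar\'e duality in weight $N$} if $\dim R_N=1$ and
every product pairing $R_t\times R_{N-t}\to R_N$ is perfect.

\begin{theorem}[Filtration criterion]\label{common:criterion}
Assume the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $D_j$ preserves $I$, the ring $R$ has Poincar\'e duality in
weight $N$, and $B_r=R$.
\item For a positive system of generators $u$ and each $1\le s\le r$, we
are given a graded subspace $U_s\subseteq\hk_s(u)$ orthogonal to $I$. Put
\[
 H_0=\Hilb(R;q),\qquad H_s=q^N\Hilb(U_s;q^{-1})\quad(1\le s\le r),
 \qquad H_{r+1}=0.
\]
\item Polynomials $F_0,\ldots,F_{r+1}$, with $F_0=1$ and $F_{r+1}=0$, satisfy
\begin{equation}\label{common:recursion}
 F_s-(1-q^{w_{s+1}})F_{s+1}=H_s-H_{s+1}\qquad(0\le s\le r).
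\end{equation}
\end{enumerate}
Then $\Hilb(B_s/B_{s-1};q)=q^{w_s}F_s$ for $1\le s\le r$.
\end{theorem}
\begin{proof}
For $1\le s\le r$, let $\aideal_s$ be the image of $\hk_s(x)$ in $R$, and
put $J_s=\Ann_R(\aideal_s)$. As $\aideal_s$ is an ideal, $J_s$ is its
orthogonal complement for the Poincar\'e pairing.
Lemma~\ref{common:positive} therefore gives
\begin{equation}\label{common:dual}
 \Hilb(R/J_s;q)=q^N\Hilb(\aideal_s;q^{-1})\ge H_s.
\end{equation}

Suppose that $f\in\Q[x_1,\ldots,x_s]$ has image in $B_{s-1}$, say
$f-f_0\in I$ with $f_0\in\Q[x_1,\ldots,x_{s-1}]$. For $g\in\hk_s(x)$, the
derivation $D$ of Lemma~\ref{common:cramer} preserves $I$, so
\[
 g\,\frac{\partial f}{\partial x_s}=D(f-f_0)\in I.
\]
Hence $\partial f/\partial x_s$ has image in $J_s$. It follows that
$\partial/\partial x_s$ induces a linear map
\begin{equation}\label{common:map}
 B_s/B_{s-1}\longrightarrow(B_s+J_s)/J_s
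\end{equation}
lowering weights by $w_s$. It is onto, because polynomials over $\Q$ can be
integrated in $x_s$. Put $C_s=\Hilb(R/B_s;q)$. We obtain
\begin{equation}\label{common:chain}
 q^{-w_s}(C_{s-1}-C_s)\ \ge\ \Hilb\bigl((B_s+J_s)/J_s;q\bigr)
 \ \ge\ \Hilb(R/J_s;q)-C_s\ \ge\ H_s-C_s.
\end{equation}
The middle inequality holds because $R/(B_s+J_s)$ is a quotient of $R/B_s$.

Now put $G_s=\sum_{i=s+1}^rq^{w_i}F_i$ for $0\le s\le r$.
Summing~\eqref{common:recursion} from $s$ to $r$ gives $F_s+G_s=H_s$. For
$s=0$ this says $G_0=C_0$. For $s\ge1$ it says
$q^{-w_s}(G_{s-1}-G_s)=H_s-G_s$. Subtracting this from~\eqref{common:chain},
we find that the polynomials $Y_s=C_s-G_s$ satisfy
\[
 Y_0=Y_r=0,\qquad Y_{s-1}\ge(1-q^{w_s})Y_s\quad(1\le s\le r).
\]
Give $q$ a real value in $(0,1)$. Starting from $Y_r=0$, descending
induction gives $Y_s(q)\ge0$. Starting from $Y_0=0$, ascending induction
gives $Y_s(q)\le0$. So every $Y_s$ is the zero polynomial, and
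$\Hilb(B_s/B_{s-1};q)=G_{s-1}-G_s=q^{w_s}F_s$.
\end{proof}

\section{Schur functions and the ordinary filtration formula}\label{ord:section}

Take $\nu=1$ and $x_i=p_i$, so that $S=\Lambda$, and let $I$ be the ideal
of $\Lambda$ in~\eqref{intro:ring}. Elements of $\Lambda$ of weight at most
$m$ are polynomials in $p_1,\ldots,p_m$, so $B_m=A_m$. We use the following
standard facts \cite[Chapter~I, Sections~2--4]{Macdonald},
\cite[Section~9.4]{Fulton}.
\begin{itemize}
\item $\Phi_1(z)=\sum_ah_az^a$ and $\Phi_{-1}(z)=\sum_a(-1)^ae_az^a$. In
particular $h=(h_1,h_2,\ldots)$ is a positive system of generators, with
$c_i=1/i$.
\item The Hall scalar product is positive definite. The monomials in the
$p_i$ form an orthogonal basis, and so do the Schur functions
$s_\lambda=\det(h_{\lambda_i-i+j})$.
\item The ideal $I$ is spanned by the $s_\lambda$ with
$\lambda\not\subseteq(\ell^k)$.
\end{itemize}

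\begin{lemma}\label{ord:hankel}
If $m\ge1$ and $\lambda\supseteq(m^m)$, then $s_\lambda\in\hk_m(h)$.
\end{lemma}
\begin{proof}
For $i\le m$, the integers $\lambda_i-i+1$ are positive and distinct. The
first $m$ rows of $(h_{\lambda_i-i+j})$ are initial segments of the rows
with these indices in the Hankel matrix of $h$. Expand the determinant
along these $m$ rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
We apply Theorem~\ref{common:criterion} with $r=k$ and $N=k\ell$.
Lemma~\ref{common:stable}, for $c=1$ and $c=-1$, shows that the $D_j$
preserve $I$. Poincar\'e duality holds because $\Gr(k,k+\ell)$ is a compact
connected complex manifold of dimension $N$. This gives~(a).

For $0\le m\le k+1$, put
\[
 U_m=\Span\{s_\lambda:(m^m)\subseteq\lambda\subseteq(\ell^k)\}.
\]
These spaces are orthogonal to $I$, and Lemma~\ref{ord:hankel} gives~(b).
The formula $H_m=q^N\Hilb(U_m;q^{-1})$ also holds for $m=0$, by duality, and
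for $m=k+1$, since $U_{k+1}=0$. A partition in $(\ell^k)$ with Durfee square
$(m^m)$ consists of that square, a partition inside $((\ell-m)^m)$ and a
partition inside $(m^{k-m})$. Hence
$\Hilb(U_m/U_{m+1};q)=q^{m^2}\gb km\gb\ell m$. Replacing $q$ by $q^{-1}$
multiplies $\gb aj$ by $q^{-j(a-j)}$, so
\begin{equation}\label{ord:layers}
 H_m-H_{m+1}=q^{(k-m)(\ell-m)}\gb km\gb\ell m\qquad(0\le m\le k).
\end{equation}

For (c), put
\[
 F_m=\gb\ell m\sum_{j=0}^{k-m}q^{j(\ell-m+1)}\gb{m+j-1}j
 \qquad(0\le m\le k+1).
\]
Our conventions give $F_0=1$ and $F_{k+1}=0$. Fix $0\le m\le k$ and put
$b_j=q^{j(\ell-m)}\gb{m+j}j$, with $b_{-1}=0$. By the first identity
in~\eqref{intro:pascal}, the $j$th term of the sum in $F_m$ is
$b_j-q^{\ell-m}b_{j-1}$. This and the second identity give
\begin{align*}
 F_m&=\gb\ell m\Bigl(b_{k-m}+(1-q^{\ell-m})\sum_{j=0}^{k-m-1}b_j\Bigr),\\
 (1-q^{m+1})F_{m+1}&=\gb\ell m(1-q^{\ell-m})\sum_{j=0}^{k-m-1}b_j.
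\end{align*}
The difference is $\gb\ell m b_{k-m}$, which is the right side
of~\eqref{ord:layers}. Thus (c) holds, and
$\Hilb(A_m/A_{m-1};q)=q^mF_m$ for $1\le m\le k$. For $m>k$ we have
$A_m=A_{m-1}$.
\end{proof}

\section{Schur \texorpdfstring{$Q$}{Q}-functions and the Lagrangian filtration formula}
\label{lg:section}

Take $\nu=2$ and $x_i=p_{2i-1}$, so that $S=\Q[p_1,p_3,\ldots]$. Write
\[
 \mathcal Q(z)=\Phi_2(z)=\sum_{a\ge0}\qb_az^a,\qquad I=(\qb_a:a>n).
\]
Over a $\Q$-algebra, a series $E$ with constant term $1$ satisfies
$E(z)E(-z)=1$ exactly when $\log E$ is odd. So $e_a\mapsto\qb_a$ identifies
$R_n$ with $S/I$. Comparing weights gives $\Lf_m=B_{\lceil m/2\rceil}$.

Define a skew-symmetric matrix $(Q_{a,b})_{a,b\ge0}$ by
\begin{equation}\label{lg:kernel}
 \sum_{a,b\ge0}Q_{a,b}z^ay^b
 =\frac{z-y}{z+y}\bigl(\mathcal Q(z)\mathcal Q(y)-1\bigr).
\end{equation}
The right side is a power series because $\mathcal Q(z)\mathcal Q(-z)=1$.
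Expanding the fraction in powers of $y/z$ gives the usual formula
$Q_{a,b}=\qb_a\qb_b+2\sum_{j=1}^b(-1)^j\qb_{a+j}\qb_{b-j}$ for $a>b\ge0$. For
a partition $\lambda$ with distinct parts, the Schur $Q$-function is
$Q_\lambda=\Pf(Q_{\lambda_i,\lambda_j})$, where a zero part is appended if
$\len(\lambda)$ is odd. We use two standard facts.
\begin{itemize}
\item There is a positive definite scalar product on $S$ for which the
monomials in the $p_{2i-1}$ form an orthogonal basis, and so do the
$Q_\lambda$ \cite[Chapter~III, Section~8]{Macdonald}.
\item The ideal $I$ is spanned by the $Q_\lambda$ with $\lambda_1>n$
\cite{Jozefiak}, \cite[Section~6]{Pragacz}. One inclusion is the Pieri rule,
and the other is the expansion of the Pfaffian along its first row.
\end{itemize}

The part of the $h_i$ is now played by the coefficients of the odd series
\[
 T(z)=\frac{\mathcal Q(z)-1}{\mathcal Q(z)+1}
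 =\tanh\Bigl(\sum_{i\ge1}\frac{x_iz^{2i-1}}{2i-1}\Bigr)
 =\sum_{i\ge1}u_iz^{2i-1}.
\]
They form a positive system of generators, with $c_i=1/(2i-1)$.

\begin{lemma}\label{lg:hankel}
If $s\ge1$ and $\len(\lambda)\ge2s-1$, then $Q_\lambda\in\hk_s(u)$.
\end{lemma}
\begin{proof}
Substituting $\mathcal Q=(1+T)/(1-T)$ turns~\eqref{lg:kernel} into
\[
 \sum_{a,b}Q_{a,b}z^ay^b=\frac{M(z,y)}{(1-T(z))(1-T(y))},\qquad
 M(z,y)=2\,\frac{z-y}{z+y}\bigl(T(z)+T(y)\bigr).
\]
Let $M$ also denote the skew-symmetric matrix of coefficients of $M(z,y)$.
Then $(Q_{a,b})=VMV^{\mathsf T}$, where $V$ is the lower triangular matrix
of multiplication by $1/(1-T)$. For odd $a$,
\[
 \frac{z-y}{z+y}(z^a+y^a)=z^a+2\sum_{b=1}^{a-1}(-1)^bz^{a-b}y^b-y^a.
\]
So $M_{a,b}=0$ when $a+b$ is even, and for $i,j\ge1$,
\[
 M_{2i-1,\,2j-2}=\begin{cases}2u_{i+j-1},&j=1,\\4u_{i+j-1},&j>1.\end{cases}
\]
A principal Pfaffian of $M$ of order $2t$ therefore vanishes unless it has
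$t$ odd and $t$ even indices. In that case it is a rational multiple of a
$t$ by $t$ minor of $(u_{i+j-1})$. Either way it lies in $\hk_t(u)$.

For a set $K$ of $2t$ indices, the minor summation formula~\cite{IW} states
that
\[
 \Pf\bigl((VMV^{\mathsf T})_{K,K}\bigr)
 =\sum_{|L|=2t}\det(V_{K,L})\Pf(M_{L,L}).
\]
The sum is finite because $V$ is lower triangular. Up to sign, $Q_\lambda$
is such a Pfaffian with $t=\lceil\len(\lambda)/2\rceil\ge s$. Hence
$Q_\lambda\in\hk_t(u)\subseteq\hk_s(u)$.
\end{proof}

\begin{example}
We have $u_1=p_1$, $u_2=(p_3-p_1^3)/3$ and
$u_3=p_5/5-p_1^2p_3/3+2p_1^5/15$. The first nontrivial case of the lemma is
\[
 Q_{(3,2,1)}=\tfrac8{45}\bigl(p_1^6-5p_1^3p_3+9p_1p_5-5p_3^2\bigr)
 =8(u_1u_3-u_2^2).
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:lagrangian}]
We apply Theorem~\ref{common:criterion} with $r=\lceil n/2\rceil$ and
$N=\binom{n+1}2$, the complex dimension of $\LG(n,\C^{2n})$. Condition~(a)
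follows from Lemma~\ref{common:stable} with $c=2$ and from Poincar\'e duality
on this manifold.

For $0\le s\le r+1$, put
\[
 U_s=\Span\{Q_\lambda:\lambda_1\le n,\ \len(\lambda)\ge2s-1\}.
\]
These spaces are orthogonal to $I$, and Lemma~\ref{lg:hankel} gives~(b). As
before, $H_s=q^N\Hilb(U_s;q^{-1})$ also for $s=0$ and $s=r+1$. Fix
$0\le s\le r$, and put $m=2s-1$ and $d=n-m\ge0$. Regard $\lambda$ as a
subset of $\{1,\ldots,n\}$. Its complement has sum $N-|\lambda|$, and the
subsets with $a$ elements are counted by $q^{\binom{a+1}2}\gb na$. The
lengths $m$ and $m+1$ give complements with $d$ and $d-1$ elements, so
by~\eqref{intro:pascal},
\begin{equation}\label{lg:layers}
 H_s-H_{s+1}=q^{\binom{d+1}2}\gb nd+q^{\binom d2}\gb n{d-1}
 =q^{\binom d2}\gb{n+1}d.
\end{equation}

For (c), put
\[
 F_s=\sum_{j=0}^{n-2s+1}q^{\binom{j+1}2}\gb{2s-1+j}j\qquad(0\le s\le r+1).
\]
Again $F_0=1$ and $F_{r+1}=0$. With $s,m,d$ as above, put
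$b_j=q^{\binom j2}\gb{m+j+1}j$ and $b_{-1}=0$. For $j\ge0$, the
identities~\eqref{intro:pascal} give
\[
 q^{\binom{j+1}2}\gb{m+j}j=b_j-q^{j-1}b_{j-1},\qquad
 (1-q^{m+2})\,q^{\binom{j+1}2}\gb{m+2+j}j=(1-q^{j+1})b_{j+1}.
\]
Summing the first over $0\le j\le d$ and the second over $0\le j\le d-2$,
we get
\[
 F_s=b_d+\sum_{j=1}^{d-1}(1-q^j)b_j,\qquad
 (1-q^{m+2})F_{s+1}=\sum_{j=1}^{d-1}(1-q^j)b_j.
\]
The difference is $b_d$, which is the right side of~\eqref{lg:layers}. Since
$w_{s+1}=m+2$, condition (c) holds. Thus
$\Hilb(B_s/B_{s-1};q)=q^{2s-1}F_s$ for $1\le s\le r$. Adding these
increments, and using $\Lf_m=B_{\lceil m/2\rceil}$ and
$\gb{i+j}j=\gb{i+j}i$, proves the theorem.
\end{proof}

\section{Consequences of the equality case}\label{conseq:section}

In either ring, keep the notation $\aideal_s$ for the image of the Hankel
ideal $\hk_s(x)$ and $J_s$ for its annihilator.

\begin{corollary}[Hankel ideals and their annihilators]\label{conseq:equality}
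For $1\le s\le r$, we have $\Hilb(\aideal_s;q)=\Hilb(U_s;q)$ and
$J_s\subseteq B_s$. Differentiation in $x_s$ is an isomorphism
$B_s/B_{s-1}\to B_s/J_s$ of $B_{s-1}$-modules that lowers weights by $w_s$.
\end{corollary}
\begin{proof}
Since $C_s=G_s$ for all $s$, the two ends of~\eqref{common:chain} agree, so
its three inequalities are equalities. The last gives the Hilbert series of
$\aideal_s$, by~\eqref{common:dual}. The middle one gives $B_s+J_s=B_s$. The
first shows that the surjection~\eqref{common:map} is injective. It is
$B_{s-1}$-linear by the product rule.
\end{proof}

\begin{remark}[Comparison with the Jacobian ideals]
Xiong obtains isomorphisms of this form for differently defined ideals. In
the ordinary case the ideal is the zeroth Fitting ideal
$\mathcal J_{k-m+1}$ of the module $\Omega_{R/A_{m-1}}$ of relative
differentials \cite[Proposition~5.1 and Corollary~7.2]{Xiong}. That ideal
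annihilates the module, hence also the values of every derivation of $R$
that vanishes on $A_{m-1}$. Lemma~\ref{common:cramer} then gives
$\mathcal J_{k-m+1}\subseteq J_m$. Both quotient rings have Hilbert series
$H_m$, by~\cite[Theorem~5.2]{Xiong} and Corollary~\ref{conseq:equality}. So
Xiong's ideal is exactly the annihilator of the $m$ by $m$ minors of
$(p_{i+j-1})$. This identification is not used above.
\end{remark}

\end{document}
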